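\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Pandora's Problem with Nonobligatory Inspection:\\
Short Proofs of the Optimal Structure and a PTAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Weitzman's Pandora's box problem~\cite{Wei79}, a searcher pays to inspect
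independent random prizes and keeps one of them. If a prize may also be taken
uninspected, computing an optimal policy becomes NP-hard~\cite{FLL23}. Beyhaghi
and Cai~\cite{BC23}, and independently Fu, Li, and Liu~\cite{FLL23}, proved that
this variant has an optimal policy with two phases, and that it admits a
polynomial time approximation scheme (PTAS). Both schemes discretize the problem
and then invoke a general theorem on stochastic dynamic programs~\cite{FLX18}.

We give short proofs of both results, assuming only Weitzman's theorem. The
two-phase structure follows from one induction. The PTAS is a knapsack-style
dynamic program that searches directly for the order of the first phase. Its
analysis rests on a single inequality, which compares the expected maxima of two
sets of boxes through the integrals of their log-distribution functions. The
running time is $(n/\eps)^{O(1/\eps^3)}$ times a polynomial in the input size.
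\end{abstract}

\section{Introduction}\label{sec:intro}

In Pandora's box problem~\cite{Wei79}, a searcher faces $n$ closed boxes whose
values are independent and have known distributions. She may open boxes one at a
time, paying a cost for each, and she eventually keeps one box. She wishes to
maximize the expected value of that box minus the costs paid. Weitzman showed
that if only an opened box may be kept, then a simple index policy is optimal.

In the \emph{nonobligatory inspection} model~\cite{GMS08,Dov18}, the searcher
may also \emph{claim a box closed}, that is, keep it without paying to open it.
The best order of inspection may now depend on the values observed~\cite{Dov18},
and the problem is NP-hard~\cite{FLL23}. Beyhaghi and Cai~\cite{BC23} and Fu,
Li, and Liu~\cite{FLL23} nevertheless described an optimal policy and gave a
PTAS. The purpose of this paper is to prove these two theorems by elementary
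means.

\subsection{Our Results}

\subsubsection{Structure of the Optimal Policy}

An optimal policy can follow a fixed order towards one box that it intends to
claim closed, and abandon this plan for Weitzman's policy once it holds a high
enough value. We prove this in Section~\ref{sec:opt}, for arbitrary nonnegative
distributions with finite means.

\begin{theorem}[\cite{BC23,FLL23}]\label{thm:structure}
There are an ordering $\pi$ of the boxes, an index $0\le k\le n$, and real
thresholds $\tau(1),\dots,\tau(k)$ for which the following policy is optimal. If
$k=0$, run Weitzman's policy. Otherwise, at step $j=1,\dots,k$, let $\alpha$ be
the largest value seen so far ($\alpha=0$ when $j=1$).
\begin{itemize}
\item If $\alpha\le\tau(j)$ and $j<k$, open box $\pi(j)$.
\item If $\alpha\le\tau(j)$ and $j=k$, claim box $\pi(k)$ closed.
\item If $\alpha>\tau(j)$, finish by running Weitzman's policy on
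$\pi(j),\dots,\pi(n)$ with outside option $\alpha$.
\end{itemize}
\end{theorem}

\subsubsection{PTAS}

Our main contribution is a direct proof that a PTAS exists, given in
Section~\ref{sec:ptas}.

\begin{theorem}\label{thm:ptas}
There is a deterministic algorithm that, given an instance of Pandora's problem
with nonobligatory inspection and $\eps\in(0,1)$, returns a policy with expected
utility at least $(1-\eps)\OPT$. Its running time is $(n/\eps)^{O(1/\eps^3)}$
times a polynomial in the input size.
\end{theorem}

The earlier schemes call the algorithm of Fu, Li, and Xu~\cite{FLX18}, whose
stated running time is $n^{2^{O(\eps^{-3})}}$. We do not use that algorithm or
its analysis. We also need no auxiliary search problem, no rounding of
thresholds, and no separate treatment of small and large values.

\subsection{Our Techniques}

\subsubsection{Optimal Structure}

Let $V(S,\alpha)$ be the optimal utility with closed boxes $S$ and outside
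option $\alpha$, and let $W_S(\alpha)$ be the utility of Weitzman's policy in
the same situation. Then $V(S,\alpha)=\max\{V(S,0),W_S(\alpha)\}$. This identity
is known (see Section~\ref{sec:related}). We substitute it into Bellman's
equation, which proves it by induction and yields Theorem~\ref{thm:structure}
without any modification of decision trees.

\subsubsection{PTAS}

We build the order of the first phase from back to front. Placing box $i$ before
a set $T$ whose order has utility $u$ gains $\E[(W_T(v_i)-u)^+]-c_i$. Two
difficulties arise.

\paragraph{Challenge 1: summarizing $W_T$.}
We need a constant number of additive statistics of $T$ that nearly determine
the function $W_T$, although values can be far larger than $\OPT$. Recall that
$W_T(\alpha)=\E[\max\{\alpha,K_T\}]$, where $K_T$ is a maximum of independent
variables. The function $\Lambda_T(x)=\int_x^\infty-\ln\Pr[K_T\le t]\,dt$ is
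additive over $T$, and we show that $W_T$ is a $1$-Lipschitz function of
$\Lambda_T$ in the supremum norm. In general $\Lambda_T$ is unbounded. However,
unless Weitzman's policy is already near-optimal, only arguments $x$ above the
$\eps$-quantile of the overall maximum matter. There $\Lambda_T\le\OPT/\eps$,
so one grid of $1/\eps^2$ points serves all sets $T$ at once.

\paragraph{Challenge 2: keeping errors from accumulating.}
We cut the optimal order into $O(1/\eps)$ blocks, in each of which $u$ and $W_T$
are nearly constant, and give each box a weight that estimates its gain in the
block. The weight, which includes the cost, is an upper bound (up to a tiny
rounding error) on the gain of the box in the optimal order. It is a lower bound
on the gain in any order with matching statistics that lags behind the optimal
one by $6\eps\,\OPT$. So an order with the same block totals never falls much
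further behind, and a knapsack-style dynamic program finds such an order.

\subsection{Related Work}\label{sec:related}

\paragraph{Prior work.}
Kleinberg, Waggoner, and Weyl~\cite{KWW16} gave the formula for Weitzman's
utility that we use. Guha, Munagala, and Sarkar~\cite{GMS08} showed, for finite
distributions, that an optimal policy needs only one candidate for a closed
claim, and obtained a $0.8$-approximation; see also~\cite{Dov18,BK19}.

The closest works are \cite{BC23} and~\cite{FLL23}. The PTAS of~\cite{BC23}
passes through four reformulations of the problem and enumerates possible
discretizations before applying~\cite{FLX18}. The PTAS of~\cite{FLL23} also
applies~\cite{FLX18}, after rounding small values to a uniform grid and large
values to a grid defined by an additive proxy for the remaining utility. Our
grid is a relative of that second grid. Our Lemma~\ref{lem:identity}(a) is a
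reformulation of the threshold lemma of~\cite{BC23}, whose inductive proof we
streamline.

\paragraph{Recent work.}
Beyhaghi, Han, and Luqman~\cite{BHL26} extend the approach of~\cite{FLL23} to a
PTAS for selecting several boxes, again through~\cite{FLX18}. They also give the
identity of Lemma~\ref{lem:identity}(a) explicitly, in a version for several
selections with one closed claim.

\paragraph{Additional related work.}
Grouping items into blocks and enumerating additive signatures of the blocks is
a method developed in~\cite{BGK11,LY13,FLX18}. Chen et al.~\cite{CHL16} use
logarithms of probabilities as signatures for expected maxima. Our blocks and
weights follow the pattern of Segev and Singla's scheme for free-order
prophets~\cite{SS21}, where the reward for stopping does not depend on the
remaining boxes. The proof of Lemma~\ref{lem:signature} adapts the classical
tangent-line proof of the majorization inequality for concave functions. What we
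add is the restriction to values above a quantile, the integrated signature that
this makes possible, and the resulting direct analysis.

\subsection{Organization}

Section~\ref{sec:model} sets up the model. Section~\ref{sec:opt} proves
Theorem~\ref{thm:structure}, and Section~\ref{sec:ptas} proves
Theorem~\ref{thm:ptas}. Appendix~\ref{app:ptas} contains the routine check of
the running time.

\section{Model and Preliminaries}\label{sec:model}

The set of boxes is $\M=\{1,\dots,n\}$. Box $i$ has cost $c_i\ge0$ and value
$v_i\ge0$ with finite mean $\mu_i$, and the values are independent. All our
statements about utilities hold in this generality. Running times refer to
finite distributions listed with rational data; Appendix~\ref{app:ptas} also
says what access to other distributions suffices. We write $x^+=\max\{x,0\}$,
and $S+i$ and $S-i$ for adding and removing a box.

A \emph{state} $(S,\alpha)$ consists of the set $S$ of closed boxes and an
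\emph{outside option} $\alpha\ge0$, the best value in hand. The searcher may
stop, claim a box closed, or open a box. Hence the optimal expected utility from
this state satisfies $V(\emptyset,\alpha)=\alpha$ and
\begin{equation}\label{eq:bellman}
V(S,\alpha)=\max\Big\{\alpha,\ \max_{i\in S}\mu_i,\ \max_{i\in S}Q_i(S,\alpha)\Big\},
\qquad
Q_i(S,\alpha):=\E\big[V(S-i,\max\{\alpha,v_i\})\big]-c_i .
\end{equation}
Both $V$ and $Q_i$ are nondecreasing in $\alpha$, and $V$ is nondecreasing in
$S$. We put $V(S)=V(S,0)$ and $\OPT=V(\M)$.

The \emph{reservation value} of box $i$ is
$\sigma_i=\inf\{\sigma:\E[(v_i-\sigma)^+]\le c_i\}$, with $\inf\emptyset=\infty$.
\emph{Weitzman's policy} opens boxes in decreasing order of $\sigma_i$, and stops
once the best value in hand is at least every remaining reservation value. Let
$\kappa_i=\min\{v_i,\sigma_i\}$ and $K_S=\max(\{0\}\cup\{\kappa_i:i\in S\})$. The
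following is the only outside result we use.

\begin{proposition}[\cite{Wei79,KWW16}]\label{prop:weitzman}
From any state $(S,\alpha)$, Weitzman's policy is optimal among the policies that
never claim a box closed. Its expected utility is
$W_S(\alpha):=\E[\max\{\alpha,K_S\}]$.
\end{proposition}

For $t\ge0$ let $G_S(t)=\Pr[K_S\le t]=\prod_{i\in S}\Pr[\kappa_i\le t]$. We
abbreviate $W=W_\M$ and $G=G_\M$. The function $W_S$ is continuous and
nondecreasing, and
\begin{align}
W_S(\alpha)&=\alpha+\int_\alpha^\infty(1-G_S(t))\,dt,\label{eq:integral}\\
0\le W_T(\alpha)-W_S(\alpha)&\le W_T(0)-W_S(0)&&\text{for }S\subseteq T,\label{eq:nested}\\
\E\big[W_{S-i}(\max\{\alpha,v_i\})\big]-c_i&\le W_S(\alpha)&&\text{for }i\in S.\label{eq:openfirst}
\end{align}
Here \eqref{eq:nested} follows from \eqref{eq:integral} and $G_T\le G_S$.
Inequality \eqref{eq:openfirst} holds because its left side is the utility of a
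policy that never claims a box closed. Finally,
\begin{equation}\label{eq:two}
\max\Big\{W(0),\ \max_i\mu_i\Big\}\le\OPT\le W(0)+\max_i\mu_i .
\end{equation}
For the upper bound, change an optimal policy so that it stops whenever it would
claim a box closed. This loses at most $\max_i\mu_i$, and the new policy earns at
most $W(0)$.

\section{Structure of the Optimal Policy}\label{sec:opt}

The first lemma says that the searcher may either ignore her outside option or
give up closed claims.

\begin{lemma}\label{lem:identity}
For every state $(S,\alpha)$:
\begin{enumerate}
\item[(a)] $V(S,\alpha)=\max\{V(S),W_S(\alpha)\}$;
\item[(b)] if $i\in S$ and $V(S-i)\le W_{S-i}(\alpha)$, then
$Q_i(S,\alpha)\le W_S(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|S|$; the case $S=\emptyset$ is trivial. Let $i\in S$ and
$R=S-i$. By (a) for $R$ and the monotonicity of $W_R$,
\[
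Q_i(S,\alpha)=\E\big[\max\{V(R),\,W_R(\alpha),\,W_R(v_i)\}\big]-c_i .
\]
If $V(R)\le W_R(\alpha)$, we can drop the term $V(R)$, and \eqref{eq:openfirst}
gives (b). Otherwise we can drop the term $W_R(\alpha)$, so
$Q_i(S,\alpha)=Q_i(S,0)\le V(S)$. Since also $\alpha\le W_S(\alpha)$ and
$\mu_i\le V(S)$, every term in \eqref{eq:bellman} is at most
$\max\{V(S),W_S(\alpha)\}$. The reverse inequality in (a) is clear.
\end{proof}

The next lemma produces the order of the first phase. We use it with $\alpha=0$
here, and with a larger $\alpha$ in Section~\ref{sec:ptas}.

\begin{lemma}\label{lem:chain}
Let $\alpha\ge0$ and suppose $\OPT>W(\alpha)$. Then there are distinct boxes
$i_1,\dots,i_k$, $k\ge1$, such that the sets
$S_j=\M\setminus\{i_1,\dots,i_{j-1}\}$ satisfy
\[
V(S_j)=Q_{i_j}(S_j,0)\ \ (j<k),\qquad
V(S_k)=\mu_{i_k},\qquad
V(S_j)>W_{S_j}(\alpha)\ \ (j\le k).
\]
\end{lemma}

\begin{proof}
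Suppose $V(S_j)>W_{S_j}(\alpha)$, as is the case for $j=1$. Then $V(S_j)>0$, so
an optimal action at $(S_j,0)$ claims or opens some box $i_j$. If it claims the
box, put $k=j$. If it opens the box, then
$Q_{i_j}(S_j,\alpha)\ge Q_{i_j}(S_j,0)=V(S_j)>W_{S_j}(\alpha)$. By
Lemma~\ref{lem:identity}(b), $V(S_{j+1})>W_{S_{j+1}}(\alpha)$, and we continue.
The process ends because the sets shrink.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $\OPT=W(0)$, take $k=0$. Otherwise apply Lemma~\ref{lem:chain} with
$\alpha=0$. Let $\pi$ begin with $i_1,\dots,i_k$, and let $\tau(j)$ be the
largest $\alpha\ge0$ with $W_{S_j}(\alpha)\le V(S_j)$. It exists because
$W_{S_j}$ is continuous and $W_{S_j}(\alpha)\ge\alpha$.

We show by backward induction on $j$ that the policy earns $V(S_j,\alpha)$ from
every state $(S_j,\alpha)$. If $\alpha>\tau(j)$, it earns $W_{S_j}(\alpha)$,
which equals $V(S_j,\alpha)$ by Lemma~\ref{lem:identity}(a). If
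$\alpha\le\tau(j)$, the same lemma gives $V(S_j,\alpha)=V(S_j)$. The policy then
earns $\mu_{i_k}=V(S_k)$ if $j=k$, and by induction it earns
$Q_{i_j}(S_j,\alpha)\ge Q_{i_j}(S_j,0)=V(S_j)$ if $j<k$.
\end{proof}

\section{PTAS}\label{sec:ptas}

We show how to obtain utility $(1-8\eps)\OPT$ when $1/\eps\ge2$ is an integer;
Theorem~\ref{thm:ptas} follows by decreasing $\eps$ by a constant factor. Put
$\eta=\eps/n$. Scale all values and costs so that $\max\{W(0),\max_i\mu_i\}=1$.
(If this maximum is $0$, then $\OPT=0$ and we simply stop.) By \eqref{eq:two},
$1\le\OPT\le2$.

\subsection{Orders and Their Utilities}

An \emph{order} $\rho$ is a sequence of distinct boxes. We also write $\rho$ for
its set of boxes, and $i\rho$ for the order with $i$ placed in front. Define
$U(\emptyset)=0$ and
\begin{equation}\label{eq:U}
U(i\rho)=\max\Big\{U(\rho),\ \ \mu_i,\ \ \E\big[\max\{U(\rho),W_\rho(v_i)\}\big]-c_i\Big\}.
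\end{equation}
This recursion describes a policy with expected utility $U(i\rho)$. According to
which term is largest, the policy skips box $i$, claims it closed, or opens it.
After opening it, the policy runs Weitzman's policy on $\rho$ with outside option
$v_i$ if $W_\rho(v_i)>U(\rho)$. Otherwise it discards $v_i$ and continues along
$\rho$. It is therefore enough to find an order with large $U$.

\subsection{Discarding Low Values}

Let $x_0=\min\{x\ge0:G(x)\ge\eps\}$.

\begin{claim}\label{claim:floor}
If $\OPT\le W(x_0)$, then Weitzman's policy earns at least $(1-\eps)\OPT$.
\end{claim}

\begin{proof}
By \eqref{eq:integral},
$W(x_0)-W(0)=\int_0^{x_0}G(t)\,dt\le\eps x_0\le\eps W(x_0)$. So
$W(0)\ge(1-\eps)W(x_0)$.
\end{proof}

In the remaining case, Lemma~\ref{lem:chain} will let us ignore values below
$x_0$. Since $\int_{x_0}^\infty(1-G)\le W(0)\le1$, we can cut $[x_0,\infty)$ into
$m\le1/\eps^2$ \emph{cells} $[x_r,x_{r+1})$, where $0\le r<m$ and $x_m=\infty$,
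such that the integral of $1-G$ over each cell is at most $\eps^2$. For $x\ge x_0$
define
\[
\Lambda_S(x)=\int_x^\infty\ln\frac1{G_S(t)}\,dt=\sum_{i\in S}\Lambda_{\{i\}}(x).
\]
On $[x_0,\infty)$ we have $G_S\ge G\ge\eps$, and therefore
$1-G_S\le\ln(1/G_S)\le(1-G_S)/G_S\le(1-G)/\eps$. Integrating, we get
$\Lambda_S\le1/\eps$ and, for every set $S$,
\begin{equation}\label{eq:cell}
\text{$\Lambda_S(x)$ and $W_S(x)-x$ are nonincreasing, and drop by at most $\eps$ on each cell.}
\end{equation}

\subsection{Signatures}

\begin{definition}[Signature]
For each box $i$ and each $0\le r<m$, fix a multiple $s_r(i)$ of $\eta$ with
$|s_r(i)-\Lambda_{\{i\}}(x_r)|\le\eta$. The \emph{signature} of a set $S$ is the
vector $s(S)=\sum_{i\in S}(s_0(i),\dots,s_{m-1}(i))$.
\end{definition}

\begin{lemma}\label{lem:signature}
If $s(S)=s(T)$, then $W_S(x)\le W_T(x)+3\eps$ for all $x\ge x_0$.
\end{lemma}

\begin{proof}
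For $y\in[x_r,x_{r+1})$, the equality of signatures and \eqref{eq:cell} give
\[
\Lambda_S(y)\le\Lambda_S(x_r)\le\Lambda_T(x_r)+2n\eta\le\Lambda_T(y)+3\eps .
\]
Now use \eqref{eq:integral}, the inequality $a-b\le a\ln(a/b)$ for $a,b>0$, and
Fubini's theorem with $G_T(t)=\Pr[K_T\le t]$:
\begin{align*}
W_S(x)-W_T(x)=\int_x^\infty\big(G_T(t)-G_S(t)\big)\,dt
&\le\int_x^\infty G_T(t)\ln\frac{G_T(t)}{G_S(t)}\,dt\\
&=\E\big[(\Lambda_S-\Lambda_T)(\max\{x,K_T\})\big]\le3\eps.\qedhere
\end{align*}
\end{proof}

\subsection{Weights}

\begin{definition}[Weight]
Let $\HH$ be the finite family of functions $h$ with $h(x)=0$ on $[0,x_0)$ and
$h(x)=x+\theta_r$ on $[x_r,x_{r+1})$, where each $\theta_r$ is a multiple of
$\eps$ in $[-2,1]$. For $h\in\HH$, the \emph{weight} $w_h(i)$ is
$(\E[h(v_i)^+]-c_i)^+$ rounded down to a multiple of $\eta$. We put
$w_h(B)=\sum_{i\in B}w_h(i)$.
\end{definition}

The next lemma shows that the same weights bound the optimal gains from above,
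and the gains of a lagging order from below.

\begin{lemma}\label{lem:weights}
For every set $S$ there is an $h\in\HH$ with the following properties.
\begin{enumerate}
\item[(a)] If $T\supseteq S$, $W_T(0)\le W_S(0)+\eps$, and $W_T(x_0)\le V(T)$,
then $Q_i(T+i,0)\le V(T)+w_h(i)+\eta$ for all $i\notin T$.
\item[(b)] If an order $\rho$ contains a set with signature $s(S)$, and
$z\le\min\{U(\rho),V(S)-6\eps\}$, then $U(i\rho)\ge z+w_h(i)$ for all
$i\notin\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_r$ be $W_S(x_r)-x_r-V(S)+\eps$ rounded up to a multiple of $\eps$. It
lies in $[-2,1]$ because $0\le W_S(x_r)-x_r\le W_S(0)\le V(S)\le2$. By
\eqref{eq:cell},
\begin{equation}\label{eq:sandwich}
W_S(x)-V(S)+\eps\ \le\ h(x)\ \le\ W_S(x)-V(S)+3\eps\qquad\text{for }x\ge x_0 .
\end{equation}

(a) We have $W_T(x)-V(T)\le h(x)$ for all $x\ge0$. For $x\ge x_0$ this follows
from \eqref{eq:nested}, \eqref{eq:sandwich}, and $V(T)\ge V(S)$. For $x<x_0$ it
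follows from $W_T(x_0)\le V(T)$. So by Lemma~\ref{lem:identity}(a),
\[
Q_i(T+i,0)-V(T)=\E\big[(W_T(v_i)-V(T))^+\big]-c_i\le\E[h(v_i)^+]-c_i\le w_h(i)+\eta .
\]

(b) For $x\ge x_0$, Lemma~\ref{lem:signature} and \eqref{eq:nested} give
$W_\rho(x)\ge W_S(x)-3\eps$, so $W_\rho(x)-z\ge h(x)$ by \eqref{eq:sandwich}.
Hence $(W_\rho(x)-z)^+\ge h(x)^+$ for all $x\ge0$. Replacing $U(\rho)$ by $z$ in
\eqref{eq:U},
\[
U(i\rho)\ge z+\max\big\{0,\ \E[(W_\rho(v_i)-z)^+]-c_i\big\}\ge z+w_h(i).\qedhere
\]
\end{proof}

\subsection{The Algorithm}

A \emph{guess} consists of an integer $0\le L\le3/\eps+1$, distinct boxes
$p_0,\dots,p_L$ called \emph{pivots}, and functions $h_1,\dots,h_L\in\HH$. Given
a guess, the \emph{profile} of disjoint, possibly empty sets $B_0,\dots,B_L$ is
\[
\big(s(B_0),\dots,s(B_L),\ w_{h_1}(B_1),\dots,w_{h_L}(B_L)\big).
\]

\begin{algorithm}[ht]
\caption{PTAS}\label{alg:ptas}
\begin{algorithmic}[1]
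\For{each guess}
\State Start with the list containing only $(B_0,\dots,B_L)=(\emptyset,\dots,\emptyset)$.
\For{each box $i$ that is not a pivot}
\State Replace each tuple in the list by the $L+1$ tuples obtained by adding $i$ to one of its sets.
\State Keep only one tuple for each profile.
\EndFor
\State For each tuple, evaluate $U(p_LB_L\cdots p_1B_1p_0B_0)$, ordering each $B_\ell$ arbitrarily.
\EndFor
\State \Return the policy of the best order found, or Weitzman's policy if that is better.
\end{algorithmic}
\end{algorithm}

Profiles are additive over boxes. By induction on the boxes processed, the final
list for a guess therefore contains, for every partition of the non-pivot boxes
into $B_0,\dots,B_L$, a partition with the same profile.

\begin{claim}\label{claim:time}
Algorithm~\ref{alg:ptas} runs in time $(n/\eps)^{O(1/\eps^3)}$ times a polynomial
in the input size.
\end{claim}

The reason is that a profile has $O(1/\eps^3)$ coordinates, each with
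$O(n^2/\eps^2)$ possible values. The details are in Appendix~\ref{app:ptas}.

\subsection{Obtaining the PTAS}

\begin{proposition}\label{prop:main}
If $\OPT>W(x_0)$, then Algorithm~\ref{alg:ptas} evaluates an order $\rho$ with
$U(\rho)\ge\OPT-8\eps$.
\end{proposition}

\begin{proof}
\emph{The right guess.} Apply Lemma~\ref{lem:chain} with $\alpha=x_0$, and read
its sets backwards: start from $S_k$ and add $i_{k-1},\dots,i_1$ in turn.
Whenever a box $i$ is added to a set $T$ in this process,
\begin{equation}\label{eq:step}
V(T+i)=Q_i(T+i,0)\qquad\text{and}\qquad W_T(x_0)<V(T).
\end{equation}
We split the process into rounds using the potential
$\Phi(T)=V(T)+W_T(0)\in[0,3]$, both of whose terms are nondecreasing in $T$. Let
$A_0=S_k$, $p_0=i_k$, and $B_0=A_0-p_0$. If $A_{\ell-1}\ne\M$, round $\ell$ adds
boxes to $A_{\ell-1}$ until $\Phi$ has grown by at least $\eps$ or no box is
left. Call the resulting set $A_\ell$, the last box added $p_\ell$, and the set
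of the other boxes added $B_\ell$. We reach $A_L=\M$ with $L\le3/\eps+1$. Let
$h_\ell$ be the function given by Lemma~\ref{lem:weights} for $A_{\ell-1}$.

For this guess the algorithm finds a partition $(B'_0,\dots,B'_L)$ with the same
profile as $(B_0,\dots,B_L)$. Let $\rho_\ell=p_\ell B'_\ell\cdots p_0B'_0$, so
that $s(\rho_\ell)=s(A_\ell)$. We prove by induction on $\ell$ that
\[
U(\rho_\ell)\ge D(A_\ell),\qquad\text{where }D(T):=V(T)-\eta|T|-7\eps .
\]
The case $\ell=L$ is the proposition. The case $\ell=0$ holds because
$U(\rho_0)\ge\mu_{p_0}=V(A_0)$. For $\ell\ge1$, write $S=A_{\ell-1}$,
$w=w_{h_\ell}$, and $z^*=V(S)-6\eps$.

\emph{The optimal order.} Each box $i$ of round $\ell$, including $p_\ell$, is
added to a set $T\supseteq S$ with $\Phi(T)<\Phi(S)+\eps$. Hence
$V(T)\le V(S)+\eps$ and $W_T(0)\le W_S(0)+\eps$. The first inequality gives
$D(T)\le z^*$. The second, with \eqref{eq:step} and Lemma~\ref{lem:weights}(a),
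gives $D(T+i)\le D(T)+w(i)$. Therefore
\begin{equation}\label{eq:upper}
D(S\cup B_\ell)\le\min\{D(S)+w(B_\ell),\,z^*\}
\qquad\text{and}\qquad
D(A_\ell)\le D(S\cup B_\ell)+w(p_\ell).
\end{equation}

\emph{The computed order.} Starting from $\rho=\rho_{\ell-1}$, place the boxes of
$B'_\ell$ in front one at a time. By Lemma~\ref{lem:weights}(b) with
$z=\min\{U(\rho),z^*\}$, placing box $i$ either raises $\min\{U(\rho),z^*\}$ by
at least $w(i)$ or leaves it equal to $z^*$. We have $U(\rho_{\ell-1})\ge D(S)$
by induction, and $w(B'_\ell)=w(B_\ell)$ because the profiles agree. So
\[
\min\{U(B'_\ell\,\rho_{\ell-1}),\,z^*\}\ \ge\ \min\{D(S)+w(B_\ell),\,z^*\}\ \ge\ D(S\cup B_\ell).
\]
We may thus apply Lemma~\ref{lem:weights}(b) once more, with $i=p_\ell$ and
$z=D(S\cup B_\ell)$. Together with \eqref{eq:upper}, this gives
$U(\rho_\ell)\ge D(S\cup B_\ell)+w(p_\ell)\ge D(A_\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
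Since $\OPT\ge1$, Claim~\ref{claim:floor} and Proposition~\ref{prop:main} show
that Algorithm~\ref{alg:ptas} returns a policy with expected utility at least
$(1-8\eps)\OPT$. Claim~\ref{claim:time} bounds its running time.
\end{proof}

\appendix

\section{Missing Proofs of Section~\ref{sec:ptas}}\label{app:ptas}

\begin{proof}[Proof of Claim~\ref{claim:time}]
We have $|\HH|=(3/\eps+1)^m$, with $m\le1/\eps^2$, and $L=O(1/\eps)$. So there
are $(n/\eps)^{O(1/\eps^3)}$ guesses. A profile has $(L+1)m+L=O(1/\eps^3)$
coordinates. Each is a multiple of $\eta$ of absolute value $O(n/\eps)$, because
$|s_r(i)|\le1/\eps+\eta$ and $0\le w_h(i)\le\mu_i+1\le2$. Hence every list has
$(n/\eps)^{O(1/\eps^3)}$ entries.

It remains to check the arithmetic. For finite rational distributions, each
$\sigma_i$ solves a piecewise linear equation. Each $G_S$ is a step function
whose polynomially many breakpoints and values are rationals of polynomial
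length. So the values of $W_S$, the scaling factor, the points $x_r$, and the
weights can be computed exactly in time polynomial in the input size and
$1/\eps$. Once the comparisons in \eqref{eq:U} are resolved, $U(i\rho)$ is an
affine function of $U(\rho)$ with coefficients of polynomial length. Bit lengths
thus grow additively along an order, and $U$ can also be computed exactly.
Finally, $\Lambda_{\{i\}}(x_r)$ is a rational combination of polynomially many
logarithms of rationals. We approximate it to within $\eta/2$ in polynomial time,
and take the nearest multiple of $\eta$ as $s_r(i)$.
\end{proof}

Finiteness of the supports is used only in the last paragraph. For general
distributions, the same bound holds for the number of operations, given routines
that evaluate the one-dimensional integrals above and solve the monotone
equations defining $\sigma_i$ and $x_r$.

\end{document}
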